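\documentclass[11pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\exampleend}{\hfill$\triangle$}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }

\title[Finite irreducible matrix semigroups via a shortest vector]{The size of finite irreducible semigroups of rational matrices via a shortest vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup of rational $n \times n$ matrices is irreducible if its elements have no common invariant subspace other than $\{\vec{0}\}$ and~$\Q^n$. Kiefer and Ryzhikov proved that a finite irreducible semigroup has at most $3^{n^2}$ elements, and Steinberg found a shorter proof. Both proofs use the structure theory of finite semigroups to reach a finite matrix group, and then apply a theorem of Minkowski to that group.

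We give a self-contained proof of half a page that needs neither step. By the triangle inequality, the vectors in the orbit of a shortest lattice vector are distinct modulo~$3$, so there are at most $3^n$ of them. By irreducibility they include a basis, and the bound follows. The same orbit also lowers the upper bound on the mortality threshold of finite rational matrix semigroups from $3^{n^2}$ to $n \cdot 3^n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A matrix semigroup is a nonempty set of $n \times n$ matrices that is closed under multiplication. One can study it through the products of its elements, or through the way it moves vectors. The following example shows both points of view.

\heading{An example.}
Consider the matrices
\[
 A \ = \ \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}
 \qquad \text{and} \qquad
 B \ = \ \begin{pmatrix} 1 & 0 \\ 1 & 0 \end{pmatrix}.
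\]
They generate a semigroup with twelve elements: the four powers of the rotation~$A$, and the eight matrices that have one zero column and one column in $\{-1,1\}^2$. Applying $A$ and~$B$ repeatedly to the first coordinate vector, we reach exactly the nine vectors in $\{-1,0,1\}^2$. These can be read as the states of a deterministic finite automaton with letters $A$ and~$B$. As the states span~$\Q^2$, each of the twelve matrices is determined by its action on them.

\heading{General motivation.}
Finite semigroups of rational matrices include the transition monoids of deterministic and of unambiguous finite automata. A bound on their size limits how long a product of generators must be in order to reach a given element, such as the zero matrix. A small automaton as in the example gives such a bound, and can also be searched directly for short products.

\heading{The setting of the paper.}
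The dimension alone does not bound the size: any finite set of strictly upper triangular $2 \times 2$ matrices that includes the zero matrix is a semigroup. So one considers irreducible semigroups, which are those that appear on the diagonal when a matrix semigroup is put in the finest possible block triangular form. Kiefer and Ryzhikov~\cite{KR26} showed that a finite irreducible semigroup of rational $n \times n$ matrices has at most $3^{n^2}$ elements. Our aim is to prove their theorem as simply as possible.

\section{Existing results and our contributions}\label{sec:existing}

Throughout, $n \ge 1$. The identity and zero matrices are $I_n$ and~$O_n$, and $|\vec{x}|$ is the Euclidean length of a column vector~$\vec{x}$. For a semigroup $S \subseteq \Q^{n \times n}$ put $S^1 \coloneqq S \cup \{I_n\}$. The \emph{orbit} of $\vec{v} \in \Q^n$ is $S^1 \vec{v} \coloneqq \{X \vec{v} \mid X \in S^1\}$. A subspace of~$\Q^n$ is \emph{$S$-invariant} if every matrix in~$S$ maps it into itself, and $S$ is \emph{irreducible} if no subspace other than $\{\vec{0}\}$ and~$\Q^n$ is $S$-invariant.

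\heading{The size of finite irreducible semigroups.}
An argument with traces, going back to Sch\"utzenberger~\cite{Sch62}, gives $|S| \le (2n+1)^{n^2}$ for finite irreducible~$S$; see \cite[Chapter~IX]{BR11}. Kiefer and Ryzhikov~\cite{KR26} replaced $2n+1$ by~$3$, and constructed examples with at least $3^{\lfloor n^2/4 \rfloor}$ elements. They encode each matrix as an array whose nonzero cells come from a maximal subgroup of a \mbox{(0-)}minimal ideal, and they count the arrays cell by cell.

The closest earlier work, and the simplest earlier proof that we know, is due to Steinberg~\cite{Ste26}. He conjugates $S$ into $\Z^{n \times n}$ and shows that reduction modulo~$3$ is injective on~$S$, using the representation theory of finite semigroups to restrict attention to the same maximal subgroup. Both proofs handle that subgroup with Minkowski's theorem~\cite{Min87} that the kernel of $\mathrm{GL}_r(\Z) \to \mathrm{GL}_r(\Z/3\Z)$ is torsion-free.

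\heading{The mortality threshold.}
Suppose that $S$ is generated by~$S_0$ and contains~$O_n$. The \emph{mortality threshold} is the least length of a product of matrices from~$S_0$ that equals~$O_n$. For finite~$S$ and $n \ge 2$, Almeida and Steinberg~\cite{AS09} bounded it by $(2n-1)^{n^2}$, and Kiefer and Ryzhikov~\cite{KR26} by~$3^{n^2}$. Rystsov~\cite{Rys97} gave a quadratic lower bound. For nonnegative integer matrices, Kiefer and Mascle~\cite{KM21} proved a polynomial upper bound.

\heading{Our contributions and organization of the paper.}
Our main contribution is the proof of $|S| \le 3^{n^2}$ in Section~\ref{sec:upper}. It consists of Lemma~\ref{lem:orbit}, which finds a nonzero vector whose orbit has at most $3^n$ elements, and the short deduction of Theorem~\ref{thm:main}. Beyond basic linear algebra, it uses only the textbook fact that a group lying between two free abelian groups of rank~$n$ is itself free abelian of rank~$n$.

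The later sections contain by-products, on which the main proof does not depend. Section~\ref{sec:aperiodic} recovers the known bound $2^{n^2}$ for aperiodic semigroups. Section~\ref{sec:mortality} bounds the mortality threshold by $n \cdot 3^n$, which to our knowledge is new. Section~\ref{sec:lower} shows that Lemma~\ref{lem:orbit} is sharp.

\heading{Technique.}
We take a lattice that $S$ maps into itself and a norm that $S$ does not increase, and we look at a shortest nonzero lattice vector. Each ingredient is classical. The lattice is the standard one, and appears in \cite[Lemma~3]{Ste26}. The norm is that of Rota and Strang~\cite{RS60}. The count modulo~$3$ is Minkowski's proof~\cite{Min10} that an origin-symmetric convex body with no nonzero interior lattice point contains at most $3^n$ lattice points; see \cite[Section~4]{DMN12}. (This is a different result from his theorem on torsion above.) The count modulo~$2$ in Section~\ref{sec:aperiodic} adapts his companion argument for strictly convex bodies. For finite groups, the action on the short vectors of an invariant lattice is also a classical tool. What we add is the observation that this approach needs no invertibility, so that it applies to the whole semigroup at once.

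\section{Upper bound}\label{sec:upper}

The following lemma does not assume irreducibility.

\begin{lemma}\label{lem:orbit}
For every finite semigroup $S \subseteq \Q^{n \times n}$ there is a nonzero vector $\vec{v} \in \Q^n$ whose orbit has at most $3^n$ elements.
\end{lemma}

\begin{proof}
Let $L \subseteq \Q^n$ be the additive group generated by the columns of the matrices in~$S^1$. Each $X \in S^1$ maps the columns of $Y \in S^1$ to those of $XY \in S^1$, so $XL \subseteq L$. If $q$ is a common denominator of all entries of the matrices in~$S$, then $\Z^n \subseteq L \subseteq \frac{1}{q}\Z^n$. Hence $L \cong \Z^n$, and $3L$ has $3^n$ cosets in~$L$.

For $\vec{x} \in \Q^n$ put
\[
 \norm{\vec{x}} \ \coloneqq \ \max_{Z \in S^1} |Z \vec{x}| \,.
\]
This is a norm with $\norm{\vec{x}} \ge |\vec{x}|$, since $I_n \in S^1$. For $X \in S^1$ we have $\norm{X \vec{x}} \le \norm{\vec{x}}$, since $S^1 X \subseteq S^1$. Bounded subsets of $\frac{1}{q}\Z^n$ are finite, so we can choose $\vec{v} \in L \setminus \{\vec{0}\}$ with $\norm{\vec{v}}$ minimal.

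The orbit of~$\vec{v}$ lies in~$L$. Suppose that $X \vec{v}$ and $Y \vec{v}$, where $X, Y \in S^1$, lie in the same coset of~$3L$. Then $\vec{z} \coloneqq \frac13 (X \vec{v} - Y \vec{v})$ belongs to~$L$, and
\[
 \norm{\vec{z}} \ \le \ \tfrac13 \bigl( \norm{X \vec{v}} + \norm{Y \vec{v}} \bigr) \ \le \ \tfrac23 \norm{\vec{v}} \ < \ \norm{\vec{v}} \,.
\]
By minimality $\vec{z} = \vec{0}$, so $X \vec{v} = Y \vec{v}$. Thus each of the $3^n$ cosets contains at most one vector of the orbit.
\end{proof}

\begin{theorem}[Kiefer and Ryzhikov~\cite{KR26}]\label{thm:main}
Every finite irreducible semigroup $S \subseteq \Q^{n \times n}$ has at most $3^{n^2}$ elements.
\end{theorem}

\begin{proof}
Let $\Omega$ be the orbit from Lemma~\ref{lem:orbit}. Every matrix in~$S$ maps $\Omega$ into itself. So the span of~$\Omega$ is a nonzero $S$-invariant subspace, and therefore equals~$\Q^n$. Choose a basis $\vec{b}_1, \ldots, \vec{b}_n \in \Omega$ of~$\Q^n$. A matrix $X \in S$ is determined by the tuple $(X \vec{b}_1, \ldots, X \vec{b}_n) \in \Omega^n$. Hence $|S| \le |\Omega|^n \le 3^{n^2}$.
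\end{proof}

\begin{example}
For the semigroup from the introduction we have $L = \Z^2$ and $\norm{\vec{x}} = \sqrt{2} \max\{|x_1|, |x_2|\}$. The first coordinate vector is a shortest nonzero vector of~$L$. The matrix $B$ increases its Euclidean length but preserves its norm~$\norm{\cdot}$. Its orbit $\{-1,0,1\}^2$ meets every coset of~$3L$ exactly once.
\exampleend
\end{example}

Let us compare this with Steinberg's proof~\cite{Ste26}, which combines four results:
\begin{enumerate}
\item[(i)] Rhodes's lemma that $S \cup \{O_n\}$ acts faithfully on both sides of its 0-minimal ideal, derived from the simplicity of the algebra spanned by~$S$;
\item[(ii)] an injectivity criterion for homomorphisms of such semigroups, derived from stability and Green's lemma;
\item[(iii)] Minkowski's theorem on torsion, applied to a maximal subgroup;
\item[(iv)] the existence of an invariant lattice.
\end{enumerate}
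We keep~(iv), which is the first paragraph of the proof of Lemma~\ref{lem:orbit}. The choice of a shortest vector and the triangle inequality replace (i), (ii) and~(iii). Steinberg's injectivity statement still follows: two matrices of~$S$ that induce the same map on $L/3L$ agree on~$\Omega$, and so are equal.

\section{The aperiodic case}\label{sec:aperiodic}

A finite semigroup is \emph{aperiodic} if all its subgroups are trivial or, equivalently, if each element~$X$ satisfies $X^{k+1} = X^k$ for some $k \ge 1$. The next bound is implicit in~\cite{AS09} and is proved in~\cite{KR26} and, under a weaker hypothesis, in~\cite{Ste26}. We obtain it by running the same argument modulo~$2$.

\begin{theorem}\label{thm:aperiodic}
Every finite irreducible aperiodic semigroup $S \subseteq \Q^{n \times n}$ has at most $2^{n^2}$ elements.
\end{theorem}

\begin{proof}
Take $L$ and $\norm{\cdot}$ as in the proof of Lemma~\ref{lem:orbit}. Among the nonzero vectors of~$L$ of minimal norm, choose $\vec{v}$ so that its orbit~$\Omega$ has the fewest elements. Every nonzero $\vec{w} \in \Omega$ also has minimal norm, and $S^1 \vec{w} \subseteq \Omega$. Hence $S^1 \vec{w} = \Omega$.

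Suppose that $\vec{x}, \vec{y} \in \Omega$ are distinct and $\vec{z} \coloneqq \frac12(\vec{x} - \vec{y}) \in L$. Choose $Z \in S^1$ with $|Z \vec{z}| = \norm{\vec{z}} \ge \norm{\vec{v}}$. Since $|Z\vec{x}|, |Z\vec{y}| \le \norm{\vec{v}}$, the parallelogram law gives
\[
 |Z \vec{x} + Z \vec{y}|^2 \ = \ 2 |Z \vec{x}|^2 + 2 |Z \vec{y}|^2 - 4 |Z \vec{z}|^2 \ \le \ 0 \,.
\]
So $\vec{w} \coloneqq Z \vec{x}$ satisfies $Z \vec{y} = -\vec{w}$ and $\vec{w} = Z \vec{z} \ne \vec{0}$. As $-\vec{w} \in \Omega = S^1 \vec{w}$, there is $X \in S^1$ with $X \vec{w} = -\vec{w}$. Then $X \in S$ and $X^{k+1} \ne X^k$ for all~$k$, contradicting aperiodicity.

Thus $\Omega$ meets each of the $2^n$ cosets of~$2L$ at most once. As in the proof of Theorem~\ref{thm:main}, we get $|S| \le |\Omega|^n \le 2^{n^2}$.
\end{proof}

\section{Mortality threshold}\label{sec:mortality}

The bound $3^{n^2}$ on the mortality threshold in~\cite{KR26} comes from shortest paths through a semigroup, combined with an induction over invariant subspaces (see also~\cite{AS09}). We use the same kind of induction, but take shortest paths through an orbit.

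\begin{theorem}\label{thm:mortality}
If $S_0 \subseteq \Q^{n \times n}$ generates a finite semigroup~$S$ containing~$O_n$, then $O_n$ is a product of at most $n \cdot 3^n$ matrices from~$S_0$.
\end{theorem}

\begin{proof}
We use strong induction on~$n$. Let $\Omega$ be the orbit from Lemma~\ref{lem:orbit}. Its span~$\V$ is $S$-invariant and has a basis $\vec{b}_1, \ldots, \vec{b}_d \in \Omega$ with $d \ge 1$.

Consider the directed graph on~$\Omega$ with edges $\vec{x} \to X \vec{x}$ for $X \in S_0$. Since $O_n \in S$, the vector $\vec{0}$ is a vertex and is reachable from every vertex. A shortest path repeats no vertex, so each $\vec{x} \in \Omega$ is mapped to~$\vec{0}$ by a (possibly empty) product of fewer than $3^n$ generators.

Put $P_0 \coloneqq I_n$. For $i = 1, \ldots, d$, let $W_i$ be such a product for the vector $P_{i-1} \vec{b}_i \in \Omega$, and put $P_i \coloneqq W_i P_{i-1}$. Then $P_i$ maps $\vec{b}_1, \ldots, \vec{b}_i$ to~$\vec{0}$. So $P_d$ is a product of at most $d \cdot 3^n$ generators with $P_d \V = \{\vec{0}\}$. If $d = n$, we are done.

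Otherwise, the linear maps induced by~$S_0$ on the $(n-d)$-dimensional space $\Q^n/\V$ generate a finite semigroup containing the zero map. By the induction hypothesis, some product~$R$ of at most $(n-d) \cdot 3^{n-d}$ generators satisfies $R\,\Q^n \subseteq \V$. Then $P_d R = O_n$, and this product has length at most $d \cdot 3^n + (n-d) \cdot 3^{n-d} \le n \cdot 3^n$.
\end{proof}

\section{Lower bound for orbits}\label{sec:lower}

The bound in Lemma~\ref{lem:orbit} cannot be lowered in any dimension, even under irreducibility.

\begin{proposition}\label{prop:lower}
The matrices in $\{-1,0,1\}^{n \times n}$ with at most one nonzero entry in each row form a finite irreducible semigroup, under which the orbit of every nonzero vector has at least $3^n$ elements.
\end{proposition}

\begin{proof}
Call this set~$S$. For $X, Y \in S$, each row of $XY$ is zero or, up to sign, a row of~$Y$. So $S$ is a semigroup. Let $\vec{v} \in \Q^n$ have a nonzero coordinate~$v_j$. For each $\vec{u} \in \{-1,0,1\}^n$, the matrix with $j$th column~$\vec{u}$ and all other columns zero belongs to~$S$ and maps $\vec{v}$ to $v_j \vec{u}$. These $3^n$ vectors are distinct and span~$\Q^n$. This proves both the bound and irreducibility.
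\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

The bound $3^{n^2}$ of Kiefer and Ryzhikov can be read as $(3^n)^n$: there are $n$ basis vectors, and each has at most $3^n$ possible images. By Proposition~\ref{prop:lower}, a smaller orbit is not always available. To narrow the gap to their lower bound $3^{\lfloor n^2/4 \rfloor}$ along these lines, one would have to use dependencies between the images of the basis vectors. These can be strong, as the semigroup in Proposition~\ref{prop:lower} has only $(2n+1)^n$ elements.

Theorem~\ref{thm:mortality} leaves open whether the mortality threshold is polynomial in~$n$. We also do not know whether small orbits can be used to write every element of a finite irreducible semigroup as a product of $2^{O(n)}$ generators.

\end{document}
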